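\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wdeg}{deg_{\underline{w}}}
\DeclareMathOperator{\wrank}{rk_{\underline{w}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
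\newcommand{\cV}{\mathcal{V}}
\newcommand{\w}{{\underline w}}
\newcommand{\ud}{{\underline d}}
\newcommand{\ue}{{\underline e}}
\newcommand{\one}{{\underline 1}}
\newcommand{\wa}{({\underline w},\alpha)}
\newcommand{\GwL}{\mathcal{G}_{(C,\w),L}}

\numberwithin{equation}{section}

\begin{document}

\title[Terminal moduli spaces of coherent systems]{Terminal moduli spaces of coherent systems on nodal reducible curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a nodal reducible curve with a good polarization. We give a short proof of the theorem of Brivio and Favale on the non-emptiness and the components of the terminal moduli space of coherent systems of multitype $(r\cdot\one,d,k)$ on $C$, with $k<r$. The proof also shows that locally free coherent systems are dense in this space. For special polarizations the original statement needs a correction: we give counterexamples, and we determine the components for every good polarization.
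\end{abstract}

\maketitle

\section*{Introduction}

A coherent system of type $(r,d,k)$ on a curve consists of a sheaf $E$ of rank $r$ and degree $d$ and of a $k$-dimensional space $V$ of its sections. Stability depends on a parameter $\alpha$. When $k<r$, the moduli space obtained for $\alpha$ just below $d/(r-k)$ is called terminal. On a smooth curve, its points are extensions
$$0\to V\otimes\OO_C\to E\to F\to 0$$
with $F$ semistable, of the kind introduced in \cite{BGN97}, and it is birational to a Grassmannian fibration over the moduli space of the bundles $F$ (see \cite{BG02,BGMN}). Irreducible nodal curves are treated in \cite{Bho09}.
\vspace{2mm}

Brivio and Favale \cite[Theorem 4.1]{BF} carried this description over to the terminal space $\GwL(r\cdot\one,d,k)$ of a nodal reducible curve with a good polarization $\w$. Their proof passes through three successive bounds on $\alpha$, which make the evaluation map injective, its cokernel of depth one and its cokernel semistable. A case analysis gives the converse for stable $F$. The components are then found by means of the Petri map, the results of Teixidor i Bigas \cite{Tei91,Tei95} and a count of parameters for strictly semistable sheaves.
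\vspace{2mm}

The proof given here has two steps. In Section \ref{SEC:BGN} we compare slopes at the endpoint $\alpha=d/(r-k)$ itself. There, a single identity gives a necessary and sufficient condition for stability (Proposition \ref{PROP:criterion}), which replaces the three bounds and the case analysis. In Section \ref{SEC:main} we build one Grassmann bundle over the parameter space of \emph{all} semistable sheaves $F$. The terminal space is the orbit space of an open subset of this bundle, so its components and their dimension can be read off (Theorem \ref{THM:main}). Neither the deformation theory of coherent systems nor an estimate for strictly semistable sheaves is needed. We also find that the further components left open in \cite[Remark 4.3]{BF}, made of sheaves which are not locally free, do not exist. No result of \cite{BF} is used, and the facts on vector bundles for which that paper refers to \cite{Tei91,Tei95} are proved in Section \ref{SEC:prel}.
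\vspace{2mm}

The statement in \cite{BF} has to be corrected for special polarizations. It is taken for granted there that a multidegree which carries a semistable bundle carries a stable one. We call $\w$ \emph{general} when this is so, and in that case we obtain the whole statement. A good polarization need not be general, and then both the non-emptiness criterion and the list of components can be false (Example \ref{EX:special}). We prove parts (a), (b), (c) of \cite[Theorem 4.1]{BF} as soon as one stable bundle of rank $r-k$ and degree $d$ exists, which is always the case for $r-k\geq2$, and we give the exact numerical condition for part (d) to hold.
\vspace{2mm}

Several ideas come from earlier work. On smooth curves, criteria of the kind of Proposition \ref{PROP:criterion} are in \cite[Theorem 4.6]{GM} and \cite[Proposition 4.8]{HT}, and general extensions of a strictly semistable bundle are studied in \cite[Section 5]{GM}. Semistability at the extreme value of the parameter is used for holomorphic triples in \cite{BGG}. The lemmas of Section \ref{SEC:prel} are, for general $\w$, essentially due to Teixidor i Bigas, and to Oda and Seshadri \cite{OS} in rank one. The gluing construction used in their proofs is that of Bhosle's generalized parabolic bundles \cite{Bho92}.

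\section{Preliminaries on sheaves and coherent systems}
\label{SEC:prel}

In this section we fix the notation and prove what we need about vector bundles.

\subsection{Polarized nodal curves}
Throughout, $C$ is a connected reducible nodal complex projective curve of arithmetic genus $g$, whose components $C_1,\dots,C_\gamma$ are smooth of genus $g_i\geq2$. Its dualizing sheaf $\omega_C$ is invertible. A polarization $\w$ is a vector of positive rational numbers $w_i$ with sum $1$. If a coherent sheaf $A$ has rank $r_i$ on $C_i$, we call $(r_1,\dots,r_\gamma)$ its multirank and we set
$$\wrank A=\sum w_ir_i,\qquad \wdeg A=\chi(A)+(g-1)\wrank A.$$
We write $\one=(1,\dots,1)$. The sheaf $A$ has \emph{depth one} if it has no non-zero subsheaf of finite length, and (semi)stability of such sheaves refers to the slope $\wdeg/\wrank$.

Let $A_i$ be the restriction of $A$ to $C_i$ modulo torsion. The polarization is \emph{good} if $\wdeg A\geq\sum\deg A_i$ for all $A$ of depth one, with equality exactly for vector bundles \cite{BFPol}. We always assume that $\w$ is good. If $A$ is globally generated then so are the $A_i$, hence $\wdeg A\geq0$ (a subsheaf of finite length only adds to the degree). Thus:
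\begin{equation}
\label{EQ:good}
\text{quotients of $\OO_C^{\oplus l}$ have $\wdeg\geq0$, and subsheaves of $\OO_C^{\oplus l}$ have $\wdeg\leq0$.}
\end{equation}
This is the only use we make of goodness.

We fix integers $0<k<r$ and $d>0$, and we put
$$n=r-k,\qquad \mu=\frac dn,\qquad \chi_0=d-n(g-1),\qquad N=d+n(g-1),$$
$$\theta(A)=\wdeg A-\mu\wrank A=\chi(A)-\frac{\chi_0}{n}\wrank A.$$
The function $\theta$ is additive, and it is positive on non-zero sheaves of finite length. So a sheaf $F$ of multirank $n\cdot\one$ and $\w$-degree $d$ is a semistable depth one sheaf if and only if $\theta\leq0$ on all its subsheaves.

\subsection{Multidegrees of vector bundles}
A \emph{multidegree} is a vector $\ud\in\Z^\gamma$ with sum $d$. Let $B$ be a union of components of $C$ and $B^c$ the union of the others; $B$ is a \emph{proper} subcurve if both are non-empty. Let $w_B=\sum_{C_i\subset B}w_i$ and let $\nu_B$ be the number of nodes of $C$ lying on $B$. For a bundle $F$ of rank $n$ and multidegree $\ud$, set $F^B=\ker(F\to F|_{B^c})$. Then
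$$\wrank F^B=nw_B,\qquad \chi(F^B)=\sum_{C_i\subset B}\chi(F_i)-n\nu_B,$$
so the number $\theta_B(\ud):=\theta(F^B)$ depends only on $B$ and $\ud$. It vanishes for $B=\emptyset$ and $B=C$.

\begin{definition}
The multidegree $\ud$ is {\bf stable} (resp.\ {\bf semistable}) if $\theta_B(\ud)<0$ (resp.\ $\leq0$) for all proper subcurves $B$. The polarization is {\bf general} if every semistable multidegree is stable.
\end{definition}

For instance, $\w$ is general if $w_B\chi_0\notin\Z$ for all proper $B$. A (semi)stable bundle clearly has (semi)stable multidegree. Since $g_i\geq2$, every multidegree carries bundles with stable restrictions, so the next lemma provides a converse.

\begin{lemma}
\label{LEM:bundles}
\begin{enumerate}[(a)]
\item Let $F$ be a bundle of rank $n$ and semistable multidegree $\ud$, with all $F_i$ stable. Then $F$ is semistable, and every subsheaf with $\theta=0$ is of the form $F^B$. In particular, $F$ is stable if $\ud$ is.
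\item Semistable multidegrees exist. Stable ones exist if $n\geq2$ or if $\w$ is general.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F'\subset F$ have multirank $(r_1,\dots,r_\gamma)$, let $S_i\subset F_i$ be the subbundle it generates, and let $B_t=\bigcup_{r_i\geq t}C_i$ for $t=1,\dots,n$. The sheaf $F'$ is contained in the sheaf of sections of $\bigoplus S_i$ which agree at the nodes, and a node $p\in C_i\cap C_j$ imposes at least $\max(r_i,r_j)$ conditions. Hence
$$\chi(F')\leq\sum_i\chi(S_i)-\sum_p\max(r_i,r_j)\leq\sum_i\frac{r_i}n\chi(F_i)-\sum_t\nu_{B_t}=\frac1n\sum_t\chi(F^{B_t}).$$
As $\wrank F'=\sum_tw_{B_t}$, we get $\theta(F')\leq\frac1n\sum_t\theta_{B_t}(\ud)\leq0$. If $\theta(F')=0$, all these inequalities are equalities. Then each $S_i$ is $0$ or $F_i$, and $F'=F^{B_1}$.

(b) At each node $p\in C_i\cap C_j$ we split $n$ into two shares $a_{p,i}+a_{p,j}$, in such a way that all the numbers $x_i=w_i\chi_0+\sum_{p\in C_i}a_{p,i}$ are integers. To do so, take equal shares outside a spanning tree of the dual graph. Then remove the leaves of the tree one at a time, giving each leaf $C_i$ the share in $(0,1]$ of its last edge which makes $x_i$ an integer. The last $x_i$ is an integer too, because $\sum x_i=\chi_0+n\nu_C$. Define $\ud$ by $d_i+n(1-g_i)=x_i$. Then $-\theta_B(\ud)$ is the sum of the shares of $B^c$ at the nodes of $B\cap B^c$. All shares are non-negative, and they are positive if $n\geq2$.
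\end{proof}

\subsection{Moduli of depth one sheaves}
Let $\U=\U_{(C,\w)}(n\cdot\one,d)$ be the moduli space of semistable sheaves of multirank $n\cdot\one$ and $\w$-degree $d$. We recall its construction \cite[Section 4.3]{HL}. Fix an ample $\OO_C(1)$ of multidegree proportional to $\w$, take $m\gg0$, and let $M=h^0(F(m))$ for such sheaves $F$. The quotients $\OO_C(-m)^{\oplus M}\to F$ which induce an isomorphism $\bC^M\simeq H^0(F(m))$ form an open subscheme $R$ of a Quot scheme. The $\GL_M$-orbits in $R$ are the isomorphism classes of sheaves, and the stabilizers are their automorphism groups. The space $\U$ is the good quotient of $R$, and $R\to\U$ is a principal $\PGL_M$-bundle over the stable locus.

Let $R_\ud\subset R$ be the open set of bundles of multidegree $\ud$, and let $X_\ud$ be the closure of its image in $\U$. By Lemma \ref{LEM:bundles}, $R_\ud\neq\emptyset$ if and only if $\ud$ is semistable.

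\begin{lemma}
\label{LEM:R}
\begin{enumerate}[(a)]
\item For $\ud$ semistable, $R_\ud$ is smooth and irreducible of dimension $M^2+n^2(g-1)$. The union of the $R_\ud$ is dense in $R$.
\item If a stable multidegree exists, then $\ud\mapsto X_\ud$ is a bijection between stable multidegrees and irreducible components of $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a point of $R_\ud$ the kernel $K$ of the quotient is locally free, and $H^1(K^*\otimes F)$ is a quotient of $H^1(F(m))^{\oplus M}=0$. So $R$ is smooth there, of dimension $\chi(K^*\otimes F)=M^2+n^2(g-1)$, by \cite[Proposition 2.2.8]{HL}.

For each $i$, let $A_i$ vary in an irreducible family of bundles of rank $n$ and degree $d_i$ on $C_i$. The kernels of all the surjections
\begin{equation}
\label{EQ:glue}
\bigoplus_iA_i\longrightarrow\bigoplus_{p\text{ node}}\bC_p^{\oplus n}
\end{equation}
form a flat family with irreducible base. Its general member is a bundle obtained by gluing the $A_i$, and every gluing occurs. Its semistable members, with all choices of a basis of $H^0(F(m))$, sweep out an irreducible (or empty) subset of $R$. It is classical that any two bundles of the same rank and degree on a smooth curve lie in an irreducible family. So any two points of $R_\ud$ lie in an irreducible subset, and $R_\ud$ is irreducible.

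For the density, it is enough to write any depth one sheaf $F$ of multirank $n\cdot\one$ as the kernel of some map \eqref{EQ:glue}. At a node, $F_p$ is a sum of $n$ modules, each isomorphic to $\OO_p$ or to its normalization $\tilde\OO_p$ \cite[Chapter 8]{Ses}. Both embed in $\tilde\OO_p$ with cokernel $\bC$: for the second one, multiply by a local parameter on one branch, which we are free to choose. These embeddings enlarge $F$ to a sheaf $\bigoplus A_i$, as required.

(b) For $\ud$ stable, the stable bundles of multidegree $\ud$ form a non-empty irreducible open subset $X^s_\ud$ of $\U$, dense in $X_\ud$. These open sets are disjoint, so their closures are distinct components. By (a), it remains to show that each $X_\ud$, with $\ud$ semistable, lies in one of them. Fix a stable $\ue$. We use induction on the least number of moves leading from $\ud$ to $\ue$, where a move carries one unit of degree across a node.

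If $\ud$ is not stable, take a proper $B$ with $\theta_B(\ud)=0>\theta_B(\ue)$. A shortest sequence of moves contains one from $B$ to $B^c$, across a node $p$. Applying it to $\ud$ gives a multidegree $\ud'$ closer to $\ue$. Any $F\in R_\ud$ defines the same point of $\U$ as $F_0=F^B\oplus F|_{B^c}$. Enlarge $F_0$ as above, choosing the branch of $B$ for all summands at the nodes of $B\cap B^c$, except for one summand at $p$. The resulting $A_i$ have degrees $d_i'$, so $F_0$ lies in the closure of $R_{\ud'}$. Hence $\ud'$ is semistable and $X_\ud\subset X_{\ud'}$.
\end{proof}

\subsection{Coherent systems}
A \emph{coherent system} $(E,V)$ consists of a depth one sheaf $E$ and a subspace $V\subset H^0(E)$. It has multitype $(r\cdot\one,d,k)$ if $E$ has multirank $r\cdot\one$ and $\w$-degree $d$, and $\dim V=k$. A subsystem is a pair $(E',V')$ with $E'\subset E$ and $V'\subset V\cap H^0(E')$; it is proper unless it is $(0,0)$ or $(E,V)$. The system is \emph{$\wa$-stable} if the slope
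$$\mu_{\w,\alpha}(E',V')=\frac{\wdeg E'+\alpha\dim V'}{\wrank E'}$$
of every proper subsystem is smaller than that of $(E,V)$. Stability is open in families, and stable systems have only scalar endomorphisms. For rational $\alpha>0$ they have a coarse moduli space, constructed as a geometric quotient; in particular, conditions which are open in families define open subsets of it (see \cite{KN}).

\section{Stability of BGN extensions}
\label{SEC:BGN}

In this section we determine the systems $(E,V)$ of multitype $(r\cdot\one,d,k)$ which are stable for $\alpha=\mu-\epsilon$, with $\epsilon>0$ small. For a subsystem with $\wrank E'=r'$ and $\dim V'=k'$, put $\theta(E',V')=\theta(E')+\mu k'$. Then $\theta(E,V)=0$ and, for $E'\neq0$,
$$r'\bigl(\mu_{\w,\alpha}(E',V')-\mu_{\w,\alpha}(E,V)\bigr)=\theta(E',V')-\epsilon\Bigl(k'-\frac{kr'}r\Bigr).$$
If $h$ is a common denominator of the $w_i$, then $\theta(E',V')\in\frac1{nh}\Z$, while $|k'-kr'/r|\leq k$. So, for every $0<\epsilon<1/(nhk)$, stability means that each proper subsystem satisfies
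\begin{equation}
\label{EQ:Lstable}
\theta(E',V')<0,\qquad\text{or}\qquad\theta(E',V')=0\ \text{ and }\ nk'>k(r'-k').
\end{equation}
We call these systems \emph{$L$-stable}. Their moduli space is the terminal space $\G=\GwL(r\cdot\one,d,k)$.

For a sheaf $F$, write $H(F)=H^0(F\otimes\omega_C)$. By Serre duality $\Ext^1(F,V\otimes\OO_C)=\Hom(H(F),V)$, functorially in $F$ and $V$. So the class of an extension
\begin{equation}
\label{EQ:ext}
0\to V\otimes\OO_C\to E\to F\to0
\end{equation}
is a linear map $q\colon H(F)\to V$. For $F$ of depth one, the BGN extensions of \cite{BGN97,BF} are those with $q$ surjective.

\begin{proposition}
\label{PROP:criterion}
A coherent system $(E,V)$ of multitype $(r\cdot\one,d,k)$ is $L$-stable if and only if the following hold:
\begin{enumerate}[(i)]
\item the evaluation map gives an extension \eqref{EQ:ext}, with $F$ semistable of depth one;
\item its class $q$ is surjective;
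\item $n\dim q(H(F'))>k\wrank F'$ for every subsheaf $0\neq F'\subsetneq F$ with $\theta(F')=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(E,V)$ be $L$-stable and let $I$ be the image of $V\otimes\OO_C\to E$. Then
$$0\geq\theta(I,V)=\wdeg I+\mu(k-\wrank I),$$
and both terms are non-negative, the first by \eqref{EQ:good}. So $\wrank I=k$. The kernel of the evaluation map then has rank zero, hence it vanishes. If $F'$ is a subsheaf of the cokernel $F$ and $E'\subset E$ is its preimage, then $\theta(F')=\theta(E',V)\leq0$. This proves (i).

Now assume (i). Given a subsystem $(E',V')$, let $F'$ be the image of $E'$ in $F$ and let
$$K=\bigl(E'\cap(V\otimes\OO_C)\bigr)/(V'\otimes\OO_C)\ \subset\ (V/V')\otimes\OO_C.$$
By additivity,
\begin{equation}
\label{EQ:key}
\theta(E',V')=\wdeg K-\mu\wrank K+\theta(F').
\end{equation}
Each of the three terms is $\leq0$, by \eqref{EQ:good} and (i). Their sum vanishes exactly when $K=0$ and $\theta(F')=0$, and then $r'-k'=\wrank F'$. A pair $(F',V')$ comes from a subsystem with $K=0$ if and only if the induced extension of $F'$ by $(V/V')\otimes\OO_C$ splits, that is, $q(H(F'))\subset V'$. So \eqref{EQ:Lstable} says that
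$$n\dim V'>k\wrank F'$$
for all pairs $(F',V')\neq(0,0),(F,V)$ with $\theta(F')=0$ and $q(H(F'))\subset V'$. For $F'=0$ this is automatic. For $F'=F$ the inequality is impossible, so no proper $V'$ may contain the image of $q$: this is (ii). For the other $F'$ it is (iii).
\end{proof}

Let $F$ be semistable of multirank $n\cdot\one$ and $\w$-degree $d$. Its non-zero quotients have positive degree, so $\Hom(F,\OO_C)=0$ by \eqref{EQ:good}. Serre duality and Riemann--Roch give
\begin{equation}
\label{EQ:N}
H^1(F\otimes\omega_C)=0,\qquad\dim H(F)=\chi_0+n\deg\omega_C=N.
\end{equation}
Moreover $\mathcal{E}xt^1(F,\OO_C)=0$, since $C$ is Gorenstein and $F$ has depth one. So \eqref{EQ:ext} splits locally, and $E$ is a bundle of multidegree $\ud$ if and only if $F$ is.

\section{On the components of \texorpdfstring{$\GwL(r\cdot\one,d,k)$}{the terminal moduli space}}
\label{SEC:main}

Let $\G_\ud\subset\G$ be the open set where $E$ is a bundle of multidegree $\ud$, and let $Y_\ud$ be its closure, with the reduced structure. The Brill--Noether number is
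$$\beta(r,d,k)=r^2(g-1)+1-k\bigl(k-d+r(g-1)\bigr)=n^2(g-1)+1+k(N-k).$$
The following notion only concerns special polarizations.

\begin{definition}
A multidegree $\ud$ is {\bf exceptional} if it is semistable but not stable, and $kw_B<w_B\chi_0+n\deg(\omega_C|_B)$ for every proper subcurve $B$ with $\theta_B(\ud)=0$.
\end{definition}

\begin{theorem}
\label{THM:main}
Let $\w$ be a good polarization on $C$, and let $0<k<r$ and $d>0$ be integers. Assume that $\U=\U_{(C,\w)}((r-k)\cdot\one,d)$ contains a stable bundle, as it always does if $r-k\geq2$ or if $\w$ is general. Then:
\begin{enumerate}[(a)]
\item $\G=\GwL(r\cdot\one,d,k)$ is non-empty if and only if $k\leq\dfrac{d+r(g-1)}{g}$.
\end{enumerate}
When this inequality holds, we also have:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item the irreducible components of $\U$ are the $X_\ud$ with $\ud$ stable, and for each of them $Y_\ud$ is an irreducible component of $\G$, birational to a fibration over $X_\ud$ with fibre $\Gr(k,N)$;
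\item every irreducible component of $\G$ has dimension $\beta(r,d,k)$, and its general point $(E,V)$ has $E$ locally free;
\item if $\w$ is general, $\G$ has no components besides those in (b). For arbitrary $\w$, there is exactly one further component $Y_\ud$ for each exceptional multidegree $\ud$, and there are no others.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions on $\U$ are in Lemmas \ref{LEM:bundles} and \ref{LEM:R}(b). The inequality in (a) is equivalent to $k\leq N$, so it is necessary by Proposition \ref{PROP:criterion}(ii) and \eqref{EQ:N}. Assume from now on that it holds.
\vspace{2mm}

{\bf The Grassmann bundle.} Let $\cF$ be the universal quotient on $R\times C$, and let $\pi$ denote the projection along $C$. By \eqref{EQ:N}, $\cH=\pi_*(\cF\otimes\omega_C)$ is locally free of rank $N$ and commutes with base change, and $R^1\pi_*(\cF\otimes\omega_C)=0$. Let $P\to R$ be the Grassmann bundle of rank $k$ quotients of $\cH$, with universal quotient $\cH_P\to\cV$. Relative duality \cite[III.11]{Har} gives
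$$\Ext^1(\cF_P,\pi^*\cV)=\Hom(\cH_P,\cV).$$
Thus $P$ carries a family of extensions \eqref{EQ:ext}, whose member at the point $(F,q)$ has class $q$. Let $Z\subset P$ be the open set where the coherent system is $L$-stable. By Proposition \ref{PROP:criterion}, the classifying morphism $f\colon Z\to\G$ is surjective.

An isomorphism between two such systems induces an isomorphism of the sheaves $F$ which matches the kernels of the maps $q$, and conversely every such isomorphism lifts to the systems. Hence the fibres of $f$ are the $\GL_M$-orbits, and the stabilizers consist of the scalars. So all fibres have dimension $M^2-1$.
\vspace{2mm}

{\bf Proof of (c).} We have $f^{-1}(\G_\ud)=Z\cap P|_{R_\ud}$. By Lemma \ref{LEM:R}(a), these sets are irreducible or empty, and their union is dense in $Z$. So the non-empty $\G_\ud$ are disjoint irreducible open subsets of $\G$ with dense union. Their closures $Y_\ud$ are therefore exactly the irreducible components of $\G$, and
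$$\dim Y_\ud=M^2+n^2(g-1)+k(N-k)-(M^2-1)=\beta(r,d,k).$$

{\bf Proof of (a) and (b).} Let $\ud$ be stable, and let $R^s_\ud\neq\emptyset$ be the stable locus of $R_\ud$. Condition (iii) is empty for stable $F$, so $P|_{R^s_\ud}\subset Z$. Hence $\G_\ud\neq\emptyset$ and $Y_\ud$ is a component. As a stable $\ud$ exists by assumption, (a) follows. Scalars act trivially on $P$. So $P|_{R^s_\ud}$, with its relatively ample anticanonical bundle, descends along the principal $\PGL_M$-bundle $R^s_\ud\to X^s_\ud$ to an \'etale locally trivial fibration $\bar P\to X^s_\ud$ with fibre $\Gr(k,N)$. The morphism $\bar P\to Y_\ud$ induced by $f$ is injective and dominant. In characteristic zero, this implies that it is birational.
\vspace{2mm}

{\bf Proof of (d).} If $\G_\ud\neq\emptyset$, then $R_\ud\neq\emptyset$ and $\ud$ is semistable. For general $\w$ it is stable, and the proof is complete.

For arbitrary $\w$, let $\ud$ be semistable but not stable. Bundles with stable restrictions form a dense open subset of $R_\ud$, so $\G_\ud\neq\emptyset$ if and only if some such bundle $F$ admits a surjection $q$ satisfying (iii). By Lemma \ref{LEM:bundles}(a), condition (iii) reads $\dim q(H(F^B))>kw_B$ for the finitely many proper $B$ with $\theta_B(\ud)=0$. These $F^B$ are semistable of slope $\mu$, so as in \eqref{EQ:N} the subspace $H(F^B)\subset H(F)$ has dimension
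$$N_B=w_B\chi_0+n\deg(\omega_C|_B).$$
We have $\dim q(H(F^B))\leq\min(k,N_B)$, with equality for all these $B$ when $q$ is general. Since $w_B<1$, a suitable $q$ exists if and only if $N_B>kw_B$ for all of them, that is, if and only if $\ud$ is exceptional.
\end{proof}

\begin{remark}
The proofs of (c) and (d) do not use the existence of a stable bundle. So they also settle the one case left out of the theorem, where $r-k=1$ and no multidegree is stable: $\G$ is empty for $k>N$, and for $k\leq N$ its components correspond to the exceptional multidegrees.
\end{remark}

We conclude by showing that goodness alone implies neither (a) nor the first assertion of (d).

\begin{example}
\label{EX:special}
Let $C$ be the union of two curves of genus $2$ meeting at one point, so $g=4$, and let $\w=(\frac12,\frac12)$. If a depth one sheaf $A$ has multirank $(r_1,r_2)$ and the free part of its stalk at the node has rank $s$, then $\wdeg A-\deg A_1-\deg A_2=\frac12(r_1+r_2)-s$. So $\w$ is good. We have
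$$\theta_{C_i}(\ud)=d_i-\frac{d+n}2,\qquad w_i\chi_0+n\deg(\omega_C|_{C_i})=\frac N2.$$
Hence a semistable multidegree which is not stable is exceptional if and only if $k<N$.
\begin{enumerate}[(1)]
\item Let $(r,d,k)=(5,1,4)$, so that $n=1$ and $k=N$. The semistable multidegrees are $(1,0)$ and $(0,1)$, and they are neither stable nor exceptional. So $\G$ is empty, although the inequality in (a) holds. Concretely, each BGN extension of a semistable line bundle has a subsystem of type $(\frac52,\frac12,2)$, whose slope equals that of $(E,V)$ for all $\alpha$.
\item Let $(r,d,k)=(3,2,1)$, so that $n=2$ and $N=8$. The only stable multidegree is $(1,1)$, so $\U$ is irreducible. The multidegrees $(2,0)$ and $(0,2)$ are exceptional. So $\G$ has three components, and each of them contains systems with $E$ locally free.
\end{enumerate}
\end{example}

\end{document}
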